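\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb,amsmath,a4}
\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\def\E{\mathbb{E}}
\def\Var{\mathrm{Var}}
\def\e{\mathrm{e}}
\def\rmi{\mathrm{i}}
\def\rmd{\mathrm{d}}
\def\bd{\bar d}
\def\cP{\mathcal{P}}
\def\cS{\mathcal{S}}
\def\cL{\mathcal{L}}
\def\cD{\mathcal{D}}
\def\HS{\mathrm{HS}}
\def\op{\mathrm{op}}

\begin{document}
\title{Minimax rates for locally stationary long memory estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the minimax rate for estimating the memory parameter $d(u)$ at a fixed time $u$ in the semi-parametric locally stationary model of Roueff and von Sachs, for all values of the parameters of the model. It is polynomially faster than the rate they obtained. Outside one critical case it is attained by their wavelet estimator, suitably tuned. We prove asymptotic normality of this estimator for general weights without assuming Gaussianity. We also find the exact minimax rate when $d(\cdot)$ is H\"older smooth. It contains a logarithmic gain and is attained by a new estimator.
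\end{abstract}
\maketitle

\section{Introduction}

The memory parameter of a time series is the exponent of the power law followed by its spectral density near frequency zero. In the semi-parametric theory initiated by Robinson \cite{Rob}, the remaining factor of the spectral density is only assumed to have a regularity $\beta$ at the origin. For a stationary Gaussian series of length $T$ the best possible rate is $T^{-\beta/(2\beta+1)}$ \cite{GRS}, and wavelet log-regression attains it \cite{MRT}.

Local stationarity \cite{Dah} lets this exponent depend on rescaled time $u\in[0,1]$. Models with a parametric local spectrum are treated in \cite{Ber,PO,CP}. In \cite{AM} the short memory part is free but the curve $d(\cdot)$ is parametric. The model in which both are free was introduced by Roueff and von Sachs \cite{RvS}; see \cite{Wang} for Fourier estimators. It involves an order of differencing $p$, and an exponent $D<1/2$ such that the local transfer function at frequency $\lambda$ moves in time at speed $O(|\lambda|^{-D})$. In \cite{RvS} a localized wavelet estimator is shown to converge at the rate
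\begin{equation}\label{old}
T^{-\beta/(3\beta+3/2+p-d(u))},
\end{equation}
and the optimality of this rate is left open. The central limit theorem given there requires either Gaussian noise or rectangular weights. We know of no earlier lower bound for this model other than the stationary one.

We settle the question of optimality. If $D\ge d(u)-p$ and $D\ge-(5\beta+1)/2$, the minimax rate is
\begin{equation}\label{new}
T^{-\beta/(3\beta+1+D+p-d(u))}.
\end{equation}
Thus \eqref{old} is the limit of the optimal rate as $D\uparrow1/2$, and it is not optimal for any fixed $D$. Theorem~\ref{minimax} also gives the exact rate for all other values of the parameters.

The dependence of \eqref{new} on $d(u)$ comes from the freedom that the model leaves to the transfer function. In the usual examples, the curve $d(\cdot)$ and the level of the spectrum have some H\"older regularity $s\ge1$. Under this assumption, and for instance when $d(u)\ge p-1/2$, we show that the minimax rate is
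\begin{equation}\label{newS}
\bigl(T(\log T)^{1/s}\bigr)^{-1/(2+1/\beta+1/s)}.
\end{equation}
For Lipschitz curves this is $(T\log T)^{-\beta/(3\beta+1)}$. As $s\to\infty$ the exponent tends to the stationary one.

Two ideas are borrowed. The lower bounds start from the device of \cite{GRS}, which is to change the power law below a small frequency. We localize this change in time, and the main work is to control the resulting leakage between frequencies. The logarithm in \eqref{newS} is gained by using the level of the log-scalogram as well as its slope. A gain of this kind is known for multifractional Brownian motion with a constant scale parameter \cite{SH}. Here the level is itself an unknown function, so it can only be used to correct a bias.

Section~\ref{sec:model} describes the models and Section~\ref{sec:est} the estimators. The results are stated in Section~\ref{sec:res} and illustrated in Section~\ref{sec:ex}. Section~\ref{sec:conc} concludes, and two appendices contain the proofs.

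\section{Model set-up and examples}\label{sec:model}

Fix $u\in[0,1]$, an integer $p\ge0$, and constants $\beta\in(0,2]$, $D<1/2$ and $c>1$. Let $(\varepsilon_t)_{t\in\mathbb Z}$ be a centered weak white noise with unit variance, written $\varepsilon_t=(2\pi)^{-1/2}\int_{-\pi}^\pi \e^{\rmi\lambda t}\rmd Z(\lambda)$. For a Hermitian function $g\in L^2[-\pi,\pi]$ put $Z(g)=\int g\,\rmd Z$, so that $\E Z(g)Z(g')=\langle g,g'\rangle$. We observe $X_{1,T},\dots,X_{T,T}$, whose $p$-th differences are
\begin{equation}\label{rep}
\Delta^pX_{t,T}=\int_{-\pi}^\pi A^0_{t,T}(\lambda)\e^{\rmi\lambda t}\rmd Z(\lambda).
\end{equation}
All transfer functions are Hermitian and square integrable in $\lambda$.

\begin{assumption}\label{A1}
There is a function $A$ such that, for all $t,v,v',\lambda$,
\begin{equation}\label{lip}
|A^0_{t,T}(\lambda)-A(t/T,\lambda)|\le \frac cT|\lambda|^{-D},\qquad
|A(v,\lambda)-A(v',\lambda)|\le c|v-v'||\lambda|^{-D}.
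\end{equation}
At time $u$ we have $|A(u,\lambda)|^2=|1-\e^{-\rmi\lambda}|^{2(p-d(u))}f^*(u,\lambda)$, where $d(u)<p+1/2$ and
\begin{equation}\label{semi}
c^{-1}\le f^*(u,0)\le c,\qquad |f^*(u,\lambda)-f^*(u,0)|\le cf^*(u,0)|\lambda|^\beta .
\end{equation}
For every finitely supported real array $(q_{tt'})$,
\begin{equation}\label{noise}
\Var\Bigl(\sum q_{tt'}\varepsilon_t\varepsilon_{t'}\Bigr)\le 2c\sum q_{tt'}^2 .
\end{equation}
\end{assumption}

This is Assumption~1 of \cite{RvS}, with the constants named and with \eqref{noise} in place of a bounded fourth-order cumulant spectrum. The latter implies \eqref{noise} for some $c$ (Lemma~\ref{quad}). We write $d=d(u)$ and
\[
\bd=d-p,\qquad \kappa=D-\bd,\qquad a=1-2\bd>0 .
\]
If $\kappa\le0$, then \eqref{lip} forces the memory parameter to be constant near $u$. The case of main interest is therefore $\kappa>0$.

For a compact interval $I\subset(-\infty,p+1/2)$, let $\cP(I)$ be the class of models satisfying Assumption~\ref{A1} with $d(u)\in I$. Since the rates depend on $d(u)$, we also use the local classes $\cP_T(d_0)$ defined by $|d(u)-d_0|\le1/\log T$.

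For $s\ge1$, let $\mathcal C^s(c)$ be the set of functions on $[0,1]$ whose derivatives of orders $1,\dots,\lceil s\rceil-1$ are bounded by $c$, and whose derivative of order $\lceil s\rceil-1$ is H\"older with exponent $s-\lceil s\rceil+1$ and constant $c$.

\begin{assumption}\label{A2}
Relations \eqref{rep} and \eqref{noise} hold. For every $v\in[0,1]$ we have $A(v,\lambda)=|1-\e^{-\rmi\lambda}|^{p-d(v)}A^*(v,\lambda)$ with $d(v)<p+1/2$, and $f^*=|A^*|^2$ satisfies \eqref{semi} at time $v$. The functions $d(\cdot)$ and $\log f^*(\cdot,0)$ belong to $\mathcal C^s(c)$, and
\[
|A^*(v,\lambda)-A^*(v',\lambda)|\le c|v-v'|,\qquad
|A^0_{t,T}(\lambda)-A(t/T,\lambda)|\le \frac cT|\lambda|^{p-d(t/T)}.
\]
\end{assumption}

Let $\cS_T(d_0)$ be the class of such models with $|d(u)-d_0|\le1/\log T$. On any time interval, Assumption~\ref{A2} implies \eqref{lip}, with another constant, for every $D$ larger than the maximum of $d(\cdot)-p$ on that interval.

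\begin{example}[tvARFIMA]
Let $A^0_{t,T}=A(t/T,\cdot)$, where $A(v,\lambda)$ is $(1-\e^{-\rmi\lambda})^{p-d(v)}$ times a stable ARMA transfer function that does not vanish at $\lambda=0$. If $d(\cdot)$ and the coefficients are $s$-H\"older, Assumption~\ref{A2} holds with $\beta=2$ and $c$ large enough.
\end{example}

\begin{example}[tvFBM]
The time-varying fractional Brownian motion of \cite[Example~1]{RvS}, with an $s$-H\"older Hurst function $H:[0,1]\to(0,1)$, satisfies Assumption~\ref{A2} with $p=1$, $d=H+1/2$ and $\beta=\min(2,1+2\min H)$.
\end{example}

\begin{defi}
A sequence $r_T$ is the \emph{minimax rate} over a sequence of classes if some estimator has error $O_P(r_T)$ uniformly over the classes and, for some $\eta>0$,
\[
\liminf_{T\to\infty}\ \inf_{\check d}\ \sup_P\ P\bigl(|\check d-d(u)|\ge\eta r_T\bigr)\ge1/4 ,
\]
where the infimum is over all estimators and the supremum is over the class.
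\end{defi}

\section{Estimation method based on wavelet analysis}\label{sec:est}

\subsection{Discrete wavelet transform}
We use a pair $(\phi,\psi)$ satisfying the standard conditions (W-1)--(W-4) of \cite{MRT,RvS}. That is, both functions are integrable and compactly supported, with $\int\phi=\int\psi^2=1$; $|\hat\psi(\xi)|\le C(1+|\xi|)^{-\alpha}$ for some $\alpha>1$; $\psi$ has $M\ge1$ vanishing moments; and $\sum_kk^m\phi(\cdot-k)$ is a polynomial of degree $m$ for $m<M$. Such pairs exist with $M$ and $\alpha$ arbitrarily large. We require
\begin{equation}\label{W}
M\ge \max(p,d),\qquad \alpha>\max\{(1+\beta)/2-d,\ 1-p-D,\ -d-D\}.
\end{equation}
For $D\ge0$ the last two terms are redundant, and \eqref{W} is the condition of \cite{RvS}.

Let $h_{j,t}=2^{-j/2}\int\phi(x+t)\psi(2^{-j}x)\rmd x$. This filter is supported in $[-C2^j,C2^j]$ and factors as $\tilde h_j*\Delta^p$. The wavelet coefficients are
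\[
W_{j,k}=\sum_t h_{j,2^jk-t}X_{t,T}=\sum_t\tilde h_{j,2^jk-t}\Delta^pX_{t,T},
\]
for those $k$ such that the first sum involves only $1\le t\le T$. Let $Tv_{j,k}$ be the first index involved. The points $v_{j,k}$ form a grid of mesh $2^j/T$, which fills $[0,1]$ up to gaps $O(2^j/T)$ at the ends.

Put $\tilde H_j(\lambda)=\sum_t\tilde h_{j,t}\e^{-\rmi\lambda t}$ and $\sigma_j^2=\sigma_j^2(u)=\int|\tilde H_j(\lambda)A(u,\lambda)|^2\rmd\lambda$. We use two results of \cite{MRT}. By Proposition~3 there,
\begin{equation}\label{filter}
|\tilde H_j(\lambda)|\le C2^{j(p+1/2)}|2^j\lambda|^{M-p}(1+2^j|\lambda|)^{-\alpha-M},\qquad|\lambda|\le\pi .
\end{equation}
By Theorem~1(a) there, uniformly for $d$ in compact subsets of the interval $((1+\beta)/2-\alpha,M+1/2)$,
\begin{equation}\label{bias}
\sigma_j^2=f^*(u,0)K(d)2^{2jd}\{1+O(2^{-\beta j})\},\qquad K(d)=\int_{\mathbb R}|\xi|^{-2d}|\hat\psi(\xi)|^2\rmd\xi .
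\end{equation}

\subsection{Local scalogram and conditions on the weights}
The local scalogram and the estimator of \cite{RvS} are
\begin{equation}\label{dhat}
\hat\sigma_j^2=\sum_k\gamma_{j,k}W_{j,k}^2,\qquad \hat d_T=\sum_{i=0}^\ell w_i\log\hat\sigma_{L+i}^2,
\end{equation}
where $\sum w_i=0$ and $2\log2\sum iw_i=1$. Unless stated otherwise, $\ell$ and the $w_i$ are fixed and all scales use the same bandwidth $b\in(0,1]$. With $\delta_j=2^j/(Tb)\le1$, we assume
\begin{equation}\label{G}
0\le\gamma_{j,k}\le C\delta_j,\qquad\sum_k\gamma_{j,k}=1,\qquad\sum_k\gamma_{j,k}(v_{j,k}-u)^2\le Cb^2 .
\end{equation}
The \emph{rectangular} weights, uniform on $\{k:|v_{j,k}-u|\le b\}$, satisfy \eqref{G} when $\delta_j$ is small. So do all weights satisfying Assumption~2(i),(iv) of \cite{RvS}, with $b$ defined by $\delta_L=\max_k\gamma_{L,k}$. These include the kernel and recursive weights of that paper.

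\subsection{A bias-corrected estimator}\label{sec:corr}
The next estimator is meant for Assumption~\ref{A2}. Given a target accuracy $r$, choose $L$ with $2^{-\beta L}\asymp r$ and put
\[
b=(rL)^{1/s},\qquad b'=r^{1/s},\qquad b_0=r\sqrt b .
\]
Cut $[0,1]$ into $\lceil1/b_0\rceil$ equal blocks, with centers $u_m$. Let $\hat\sigma^2_{j,m}$ be the average of the $W_{j,k}^2$ for which $v_{j,k}$ lies in block $m$. Let $\omega_m(b)$ be the local polynomial weights at $u$, of degree $\lceil s\rceil-1$ and bandwidth $b$, for the design $(u_m)$; see \cite[Section~1.6]{Tsy}. They vanish for $|u_m-u|>b$, are $O(b_0/b)$, and reproduce polynomials of degree less than $s$. Define
\begin{equation}\label{dtilde}
\tilde d_T=\frac1{2\log2}\sum_m\Bigl\{\omega_m(b)\log\frac{\hat\sigma^2_{L+1,m}}{\hat\sigma^2_{L,m}}+\frac{\omega_m(b')-\omega_m(b)}{L}\log\hat\sigma^2_{L,m}\Bigr\}.
\end{equation}
The first term estimates an average of $d(\cdot)$ over the wide window. The second estimates the difference between the averages over the narrow and the wide windows.

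\section{Asymptotic properties}\label{sec:res}

\subsection{The local scalogram}
Define the unit vectors $\varphi_{j,k}$ and the centered variables $U_j$ by
\[
\varphi_{j,k}(\lambda)=\sigma_j^{-1}\tilde H_j(\lambda)A(u,\lambda)\e^{\rmi2^jk\lambda},\qquad
U_j=\sum_k\gamma_{j,k}\{Z(\varphi_{j,k})^2-1\}.
\]
Put $\tau_j=b2^{\kappa j}$ and $\nu_j=T^{-2}2^{aj}$, with an extra factor $j$ in $\nu_j$ if $D=-1/2$.

\begin{prop}\label{scal}
Suppose that \eqref{G} holds and that \eqref{W} holds for all $d\in I$. Uniformly over $\cP(I)$, for $j$ larger than a constant,
\[
\hat\sigma_j^2/\sigma_j^2=1+U_j+R_j,\qquad \E U_j^2\le C\delta_j,\qquad\E|R_j|\le C(\delta_j+\tau_j+\tau_j^2+\nu_j).
\]
Condition \eqref{lip} is needed only on an interval containing $u$ and the times involved in the coefficients with nonzero weight.
\end{prop}

\subsection{The estimator $\hat d_T$}

\begin{theo}\label{upper}
Under the assumptions of Proposition~\ref{scal},
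\begin{equation}\label{bound}
\hat d_T-d(u)=O_P\Bigl(\sqrt{2^L/(Tb)}+2^{-\beta L}+b2^{\kappa L}+\nu_L\Bigr)
\end{equation}
uniformly over $\cP(I)$, provided that the bound tends to zero uniformly on $I$.
\end{theo}

In \cite[Corollary~2]{RvS} the last two terms are replaced by $b2^{(1/2-\bd)L}$. This exceeds $b2^{\kappa L}$ by the factor $2^{(1/2-D)L}$, and its square dominates $\nu_L$.

\begin{theo}\label{clt}
Consider a model satisfying Assumption~\ref{A1} with i.i.d.\ noise, and assume \eqref{W} and \eqref{G}. Suppose that $\delta_L\to0$ and $2^{-\beta L}+\tau_L+\nu_L=o(\delta_L^{1/2})$. Then
\[
V_T=\frac2{\delta_L}\sum_{i,i'}w_iw_{i'}\sum_{k,k'}\gamma_{L+i,k}\gamma_{L+i',k'}\langle\varphi_{L+i,k},\varphi_{L+i',k'}\rangle^2
\]
is bounded. If $V_T\to V$, then $\delta_L^{-1/2}(\hat d_T-d(u))\Rightarrow\mathcal N(0,V)$.
\end{theo}

The number $V_T$ is the variance of $\delta_L^{-1/2}\sum w_iU_{L+i}$ for Gaussian noise. Under Assumption~2 of \cite{RvS} it converges, and its limit is computed in the proof of Theorem~2 there. Theorem~\ref{clt} thus supplies the non-Gaussian extension left open in \cite[Remark~1]{RvS}, under a weaker condition on $b$.

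\subsection{The minimax rate}
From now on $\bd$, $\kappa$ and $a$ are evaluated at $d=d_0$. Writing $x=2^{-L}$ in \eqref{bound} leads us to define $\rho$ by
\begin{equation}\label{LP}
T^{-\rho}=\min_{0<x,b\le1}\max\bigl\{(Tbx)^{-1/2},\ x^\beta,\ bx^{-\kappa},\ T^{-2}x^{-a}\bigr\}.
\end{equation}
Explicitly, $\rho=\min\{\beta/(2\beta+1),\ 2\beta/(\beta+a),\ \rho'\}$, where
\begin{equation}\label{rho}
\rho'=\begin{cases}\dfrac{\beta}{3\beta+1+\kappa}&\text{if }\kappa\ge-1,\\[3mm]
\min\Bigl\{\dfrac{|\kappa|}{2|\kappa|+1},\ \dfrac{a+2|\kappa|-2}{3a+|\kappa|-1}\Bigr\}&\text{if }\kappa<-1.\end{cases}
\end{equation}
We call the parameters \emph{critical} if $\kappa=-1$, $\beta>1$ and $a<5\beta$. In that case $\rho=1/3$.

\begin{theo}\label{minimax}
Let $\beta\in(0,2]$, $D<1/2$ and $d_0<p+1/2$.
\begin{enumerate}
\item If the parameters are not critical, the minimax rate over $\cP_T(d_0)$ is $T^{-\rho}$. It is attained by $\hat d_T$ with rectangular weights, where $2^{-L}\asymp x$ and $(x,b)$ is a minimizer in \eqref{LP}.
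\item If they are critical, the minimax rate is $(T\log^4T)^{-1/3}$.
\end{enumerate}
The lower bounds hold already for Gaussian noise.
\end{theo}

If $\kappa\ge0$ and $D\ge-(5\beta+1)/2$, we obtain \eqref{new}, with the tuning $2^L\asymp T^{\rho/\beta}$ and $b=T^{-\rho(1+\kappa/\beta)}$. In all cases, keeping the optimal $L$ and shrinking $b$ meets the rate conditions of Theorem~\ref{clt} for any prescribed $\delta_L^{1/2}\to0$ of larger order than $T^{-\rho}$. Prior knowledge of $d_0$ is not needed for the rate $T^{-\rho}$.

\begin{cor}\label{adapt}
For each $I$ there is an estimator, using only $p,\beta,D$ and $I$, whose error multiplied by $T^{\rho(d(u))}$ is $O_P(1)$ uniformly over $\cP(I)$.
\end{cor}

\begin{remark}\label{unif}
As in \cite{RvS}, Assumption~\ref{A1} imposes \eqref{semi} only at time $u$. If $\kappa>0$ and $\bd>-1/2$, the lower bound remains true when \eqref{semi} is imposed at all times with the same constant. This is proved after Theorem~\ref{smooth}.
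\end{remark}

\subsection{Smoothly varying memory}

\begin{theo}\label{smooth}
Let $s\ge1$, $\beta\in(0,2]$ and $d_0<p+1/2$. The minimax rate over $\cS_T(d_0)$ is
\[
r_T=\max\Bigl\{\bigl(T(\log T)^{1/s}\bigr)^{-1/(2+1/\beta+1/s)},\ T^{-2\beta/(\beta+a)}\Bigr\}.
\]
It is attained by $\tilde d_T$ with $r=r_T$, for any wavelet such that $M>d_0$ and \eqref{W} holds with $d=d_0$ and $D=d_0-p$. The lower bound holds already for Gaussian noise.
\end{theo}

The first term dominates when $a<2+3\beta+2\beta/s$, and in particular when $d_0\ge p-1/2$. Neither the rate nor the choice of $L,b,b',b_0$ then depends on $d_0$.

\section{A worked example}\label{sec:ex}

The process simulated in \cite{RvS} is a tvARFIMA with $p=0$, $\beta=2$ and $d(v)=(1-\cos(\pi v/2))/3$. Take $u=2/3$, so that $d(u)=1/6$. The exponent in \eqref{old} is $3/11$. Assumption~\ref{A1} holds for any $D>1/3$, and Theorem~\ref{upper} gives every exponent below $12/43$. Theorem~\ref{smooth} gives the rate $(T\log T)^{-2/7}$ for $s=1$ and $(T\sqrt{\log T})^{-1/3}$ for $s=2$. Since the curve is infinitely differentiable, every exponent below the stationary value $2/5$ is attained.

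\section{Conclusion}\label{sec:conc}

The four terms in the error bound \eqref{bound} account for the whole difficulty of the model of \cite{RvS}, apart from a logarithm in the critical case. Smoothness of the memory curve improves the rate further and, unless the series is heavily over-differenced, removes its dependence on $d(u)$. We have not addressed adaptation to unknown $\beta$, $D$ or $s$, the optimal constants, or the finite sample behavior of $\tilde d_T$.

\appendix
\section{Postponed proofs}

Constants $C$ do not depend on $T$, on $j$, on the model within its class, or on the small number $\eta$ used in the lower bounds. A family $(g_k)$ in $L^2$ is \emph{Bessel with bound $B$} if $\|\sum x_kg_k\|^2\le B\sum|x_k|^2$ for all finite sequences $x$.

\begin{proof}[Proof of Proposition~\ref{scal}]
By \eqref{bias}, $\sigma_j\asymp2^{jd}$ for large $j$. Also $|A(u,\lambda)|\le C|\lambda|^{-\bd}$. By Lemma~\ref{bessel}, the family $(\varphi_{j,k})_k$ is Bessel with bound $C$, so Lemma~\ref{quad} gives $\E U_j^2\le C\sum_k\gamma_{j,k}^2\le C\delta_j$.

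Write $W_{j,k}/\sigma_j=Z(\varphi_{j,k})+Z(g_k)$, where $g_k=g_k'+g_k''$ and
\begin{align*}
\sigma_jg_k'(\lambda)&=\tilde H_j(\lambda)\{A(v_{j,k},\lambda)-A(u,\lambda)\}\e^{\rmi2^jk\lambda},\\
\sigma_jg_k''(\lambda)&=\sum_t\tilde h_{j,2^jk-t}\{A^0_{t,T}(\lambda)-A(v_{j,k},\lambda)\}\e^{\rmi\lambda t}.
\end{align*}
A change of variable in \eqref{filter} gives
\begin{equation}\label{mom}
\int|\tilde H_j(\lambda)|^2|\lambda|^{-2\zeta}\rmd\lambda\le C2^{2j(p+\zeta)}\qquad\text{if }\ 1/2-\alpha<p+\zeta<M+1/2 .
\end{equation}
Taking $\zeta=D$ we get $\|g_k'\|\le C|v_{j,k}-u|2^{\kappa j}$, and so $\sum_k\gamma_{j,k}\|g'_k\|^2\le C\tau_j^2$.

We turn to $g_k''$. If $D>-1/2$, choose $\theta$ with $1/2-D<\theta<\min(1,\alpha+p-1/2)$. Otherwise take $\theta=1$. By \eqref{W} this is possible, and $\theta<\alpha+p-1/2$ in both cases. Parseval's identity, \eqref{mom} with $\zeta=0$ and $\zeta=-\theta$, and the Cauchy--Schwarz inequality on supports of size $O(2^j)$ yield, for $m\ge1$,
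\begin{equation}\label{l1}
\sum_t|\tilde h_{j,t}|\le C2^{j(p+1/2)},\qquad\sum_t|\tilde h_{j,t}-\tilde h_{j,t-m}|\le C2^{j(p+1/2)}(m2^{-j})^\theta .
\end{equation}
We claim that
\begin{equation}\label{point}
\sigma_j|g_k''(\lambda)|\le C2^{j(p+3/2)}T^{-1}|\lambda|^{-D}(1+2^j|\lambda|)^{-\theta}.
\end{equation}
The contribution of $A^0_{t,T}-A(t/T,\cdot)$ is at most $C2^{j(p+1/2)}T^{-1}|\lambda|^{-D}$, which suffices because $\theta\le1$. What remains is $\sum_tz_t\e^{\rmi\lambda t}$, with $z_t=\tilde h_{j,2^jk-t}y_t$ and $y_t=A(t/T,\lambda)-A(v_{j,k},\lambda)$. We extend $y$ by constants on each side of the support of the filter. Then
\[
|y_t|\le C2^jT^{-1}|\lambda|^{-D},\qquad|y_t-y_{t-m}|\le cmT^{-1}|\lambda|^{-D}.
\]
The first inequality proves \eqref{point} when $2^j|\lambda|\le1$. Otherwise take $m=\lceil1/|\lambda|\rceil$. Since $1\le m|\lambda|\le1+\pi$, the number $|1-\e^{\rmi m\lambda}|$ is bounded below. Hence $|\sum z_t\e^{\rmi\lambda t}|\le C\sum|z_t-z_{t-m}|$, and \eqref{l1} gives \eqref{point}.

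Note that $\delta_j\tau_j=2^{j(1+\kappa)}/T$. Integrating the square of \eqref{point} gives
\[
\|g''_k\|^2\le C(\delta_j\tau_j)^2\int_0^{2^j\pi}\xi^{-2D}(1+\xi)^{-2\theta}\rmd\xi\le C(\tau_j^2+\nu_j).
\]
Indeed, the integral is $O(1)$, $O(j)$ or $O(2^{-j(2D+1)})$ according as $D>-1/2$, $D=-1/2$ or $D<-1/2$. Combining \eqref{point} with \eqref{filter} gives
\[
|\langle\varphi_{j,k},g_k''\rangle|\le C\delta_j\tau_j\int_0^\infty\xi^{M-d-D}(1+\xi)^{-\alpha-M-\theta}\rmd\xi\le C\tau_j .
\]
This integral converges at zero because $M\ge p$ and $\bd+D<1$. It converges at infinity because \eqref{W} and the choice of $\theta$ imply $\alpha+d+D+\theta>1$.

Finally,
\[
R_j=2\sum_k\gamma_{j,k}Z(\varphi_{j,k})Z(g_k)+\sum_k\gamma_{j,k}Z(g_k)^2 .
\]
The second sum is nonnegative and has mean $O(\tau_j^2+\nu_j)$. The first has mean $O(\tau_j)$. By Lemma~\ref{quad} its variance is $O(\delta_j(\tau_j^2+\nu_j))$, so its standard deviation is $O(\delta_j+\tau_j^2+\nu_j)$.
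\end{proof}

\begin{proof}[Proof of Theorem~\ref{upper}]
By \eqref{bias}, $\sum w_i\log\sigma_{L+i}^2=d+O(2^{-\beta L})$. We have
\begin{equation}\label{log}
|\log(1+U+R)-U|\le C(U^2+|R|)\qquad\text{if }|U|,|R|\le1/4 .
\end{equation}
Proposition~\ref{scal} therefore gives
\begin{equation}\label{expand}
\hat d_T-d=\sum_iw_iU_{L+i}+O_P(\delta_L+2^{-\beta L}+\tau_L+\nu_L),
\end{equation}
and the sum is $O_P(\delta_L^{1/2})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{clt}]
By \eqref{expand} it suffices to treat $\delta_L^{-1/2}\sum w_iU_{L+i}$. Write $Z(\varphi)=\sum_t\varphi[t]\varepsilon_t$, where the $\varphi[t]$ are the normalized Fourier coefficients of $\varphi$. Our variable is then the centered quadratic form in $(\varepsilon_t)$ with matrix
\[
q_{tt'}=\delta_L^{-1/2}\sum_{i,k}w_i\gamma_{L+i,k}\,\varphi_{L+i,k}[t]\,\varphi_{L+i,k}[t'] .
\]
The Bessel property gives $\|q\|_\op\le C\delta_L^{1/2}\to0$ and $V_T=2\|q\|_\HS^2\le C$.

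We show that the diagonal is negligible. Let $\sum_k|x_k|^2=1$ and $\hat x(\xi)=\sum_kx_k\e^{\rmi k\xi}$. By \eqref{filter} and the Cauchy--Schwarz inequality on each period of $\hat x$,
\[
\Bigl|\sum_kx_k\varphi_{j,k}[t]\Bigr|\le C2^{-j/2}\int_{|\xi|\le2^j\pi}(1+|\xi|)^{-\alpha-d}|\hat x(\xi)|\rmd\xi\le C2^{-j/2}\sum_{l=1}^{2^j}l^{-\alpha-d}.
\]
This tends to zero as $j\to\infty$, because $\alpha+d>1/2$. Hence $\sup_t\sum_k\varphi_{j,k}[t]^2\to0$, and $\sup_t|q_{tt}|=o(\delta_L^{1/2})$. Since $\sum_t|q_{tt}|\le C\delta_L^{-1/2}$, we obtain $\sum_tq_{tt}^2\to0$.

The diagonal part of the form thus tends to zero in $L^2$. The off-diagonal part has variance $V_T+o(1)$, and its matrix has vanishing operator norm. Truncation to a large finite matrix preserves both facts and changes the form by $o(1)$ in $L^2$. If $V=0$ we are done. Otherwise we apply de Jong's theorem \cite[Theorem~5.2]{dJ}. For i.i.d.\ standardized variables with finite fourth moment, it states that a quadratic form whose symmetric matrix has zero diagonal is asymptotically normal when $\|q\|_\op/\|q\|_\HS\to0$.
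\end{proof}

\begin{proof}[Proof of Theorem~\ref{minimax}: upper bounds]
We first check \eqref{rho}. Put $x=T^{-y}$ and $b=T^{-z}$. The four terms in \eqref{LP} are at most $T^{-\rho}$ for some $z\ge0$ if and only if
\[
y\ge\rho/\beta,\qquad y\le1-2\rho,\qquad ay\le2-\rho,\qquad(1+\kappa)y\le1-3\rho .
\]
The last condition bounds $y$ from above if $\kappa>-1$, and from below if $\kappa<-1$. Comparing each lower bound with each upper bound gives the stated formula.

On $\cP_T(d_0)$, replacing $d(u)$ by $d_0$ changes $\tau_j$ and $\nu_j$ only by bounded factors, since $2^j\le T$. Theorem~\ref{upper} therefore gives the rate $T^{-\rho}$. The extra factor in $\nu_L$ when $D=-1/2$ is harmless, because then $\nu_L=L(\delta_L\tau_L)^2$.

In the critical case let $r=(T\log^4T)^{-1/3}$ and take a wavelet with $M>d_0$. Choose
\[
1/(3\beta)<y_1<y_2<\min\{1/3,\ 5/(3a)\}.
\]
We use \eqref{dhat} with all scales $j$ such that $T^{y_1}\le2^j\le T^{y_2}$. We take the least squares weights $w_i=O(\log^{-2}T)$, and rectangular weights with the scale-dependent bandwidth $b_j=2^jr\log T$. At each of these scales,
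\[
\tau_j\asymp r\log T,\qquad\delta_j=r^2\log^3T,\qquad2^{-\beta j}+\nu_j=o(r).
\]
There are $O(\log T)$ scales, so with probability tending to one \eqref{log} applies at all of them. Since $\sum|w_i|=O(1/\log T)$, we get $\hat d_T-d=\sum w_iU_{L+i}+O_P(r)$. By the last part of Lemma~\ref{bessel} and Lemma~\ref{quad}, the variance of the sum is at most $C\sum w_i^2\delta_{L+i}\le Cr^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{minimax}: lower bounds]
Let $r$ be the claimed rate and $\epsilon=\eta r$, where $\eta>0$ is small. We construct two Gaussian models in $\cP_T(d_0)$, with memory parameters $d_0$ and $d_0-\epsilon$, whose laws are at total variation distance at most $C\eta+o(1)$. Any estimator then errs by at least $\epsilon/2$ with probability at least $(1-C\eta-o(1))/2$ under one of them, which proves the result. We set $X_{t,T}=0$ for $t\le0$, so that it suffices to compare the laws of $(\Delta^pX_{t,T})_{1\le t\le T}$. The first model has
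\[
A^0_{t,T}(\lambda)=A(v,\lambda)=A_0(\lambda):=|1-\e^{-\rmi\lambda}|^{-\bd}.
\]
Fix a smooth function $\Omega:\mathbb R\to[0,1]$ that equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$.

\emph{Step 1: choice of frequencies.} Put
\[
x_0=(T^2r)^{-1/a},\qquad x_1=r^{1/\beta},\qquad J(x)=Tr^2x\min(1,rx^\kappa).
\]
We shall choose $x_*\le x_1$ with $|\log x_*|=O(\log T)$, and $x_-$ such that either $x_-=0$ or $x_-=x_*=x_0$. Let $x_+=x_1$ if $x_*=x_1$, and $x_+=\pi$ otherwise. Let $\cL(\lambda)=1+|\log(|\lambda|/x_*)|$. The choice will ensure that
\begin{equation}\label{Jint}
\int_{x_-}^{x_+}\cL(x)^3J(x)\frac{\rmd x}x\le C .
\end{equation}

In the critical case take $x_*=x_1$ and $x_-=0$. Then $J(x)=Tr^2\min(x,r)$, and the integral is $O(Tr^3\log^4T)=O(1)$.

In the other cases a minimizing $x$ in \eqref{LP} lies in $[x_0,x_1]$, so $x_0\le x_1$. If $x_0=x_1$, take $x_*=x_-=x_1$; the integral is then empty. Suppose that $x_0<x_1$. Then $J\le1$ on $[x_0,x_1]$. Otherwise an interior point $x$ with $J(x)>1$, together with $b$ slightly below $\min(1,rx^\kappa)$, would make all four terms in \eqref{LP} smaller than $r$. Let $x_*$ maximize $J$ on $[x_0,x_1]$. Take $x_-=x_0$ if $x_*=x_0$, and $x_-=0$ otherwise.

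The function $\log J$ is concave and piecewise linear in $\log x$, with slopes $1$ and $1+\kappa$. If $\kappa\ne-1$, it follows that
\[
J(x)\le\min(x/x_*,x_*/x)^{\min(1,|1+\kappa|)}\qquad\text{on }(x_-,x_+),
\]
which gives \eqref{Jint}. If $\kappa=-1$, then $\beta\le1$, because $\beta>1$ and $a\ge5\beta$ would give $\rho=2\beta/(\beta+a)$ and $x_0=x_1$. Thus $x_1\le r$, $x_*=x_1$ and $J(x)\le x/x_*$ on $(0,x_1)$. Again \eqref{Jint} holds.

\emph{Step 2: the second model.} Let
\[
g(\lambda)=\bigl(\min(|\lambda|,x_1)/x_*\bigr)^\epsilon-1,\qquad A_1(v,\lambda)=A_0(\lambda)\Bigl\{1+g(\lambda)\,\Omega\Bigl(\frac{v-u}{b(\lambda)}\Bigr)\Bigr\},
\]
where $b(\lambda)=1$ for $|\lambda|<x_-$, and otherwise
\[
b(\lambda)=\min\bigl\{1,\ \max\bigl(r\cL(\lambda)|\lambda|^\kappa,\ T^{\rho-1}/|\lambda|\bigr)\bigr\}.
\]
For large $T$ we have $|g|\le2\epsilon\cL$, and $g$ vanishes for $|\lambda|\ge x_+$ if $x_+=x_1$. Where $b(\lambda)=1$, the function $A_1$ does not depend on $v\in[0,1]$. Elsewhere
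\[
|\partial_vA_1|\le C|\lambda|^{-\bd}\epsilon\cL(\lambda)/b(\lambda)\le C\eta|\lambda|^{-D}.
\]
At time $u$ the memory parameter is $d_0-\epsilon$. We have $f^*(u,0)=x_*^{-2\epsilon}\to1$ and
\begin{equation}\label{fstar}
\log\frac{f^*(u,\lambda)}{f^*(u,0)}=2\epsilon\log\frac{|\lambda|}{|1-\e^{-\rmi\lambda}|}-2\epsilon\log_+\frac{|\lambda|}{x_1}=O(\eta|\lambda|^\beta),
\end{equation}
since $\log_+y\le y^\beta/\beta$ and $\epsilon=\eta x_1^\beta$. So \eqref{semi} holds for small $\eta$.

If $x_-=0$, take $A^0_{t,T}=A_1(t/T,\cdot)$. If $x_-=x_*=x_0$, then $h=(A_0^2-A_1^2)1_{\{|\lambda|<x_0\}}$ is nonnegative and independent of time, and $\int h\le C\epsilon x_0^a=C\eta T^{-2}$. In this case we define $A^0_{t,T}$ by Lemma~\ref{mask}, applied to $A_1$ and $h$. For small $\eta$, condition \eqref{lip} holds in both cases.

Up to an arbitrarily small error, the covariance matrix of the second model is that of the transfer function equal to $A_0$ for $|\lambda|<x_-$ and to $A_1$ elsewhere. Nondegenerate Gaussian laws depend continuously on their covariance in total variation, so it remains to compare this transfer function with $A_0$.

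\emph{Step 3: the distance.} Apply Lemma~\ref{tv} with $\mu=1/T$, with $G=C\epsilon\cL$ on $x_-\le|\lambda|\le x_+$ and $G=0$ elsewhere, and with $N$ so large that $N\rho\ge2|\bd|$. Where $b(\lambda)<1$ we have $n|\lambda|\ge T^\rho$ and $\Lambda\le T^{2|\bd|}$, so $\Lambda\chi(n|\lambda|)\le1$. Where $b(\lambda)=1$ we have $\Lambda\le1$, and the term containing $\chi$ contributes $O(\epsilon^2\log^2T)$ to $\cD$. Finally,
\[
n(\lambda)\le T\cL(\lambda)\min(1,r|\lambda|^\kappa)+\min(T,T^\rho/|\lambda|)\qquad\text{for }|\lambda|\ge x_- .
\]
By \eqref{Jint},
\[
\cD\le C\eta^2+C\epsilon^2T^\rho\log^3T=C\eta^2+o(1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{adapt}]
Take a wavelet satisfying \eqref{W} on $I$. With $b=T^{-1/2}$ and $2^L\asymp T^y$ for a small $y>0$, Theorem~\ref{upper} provides a pilot estimator with a polynomial rate, uniformly over $\cP(I)$. Project it on $I$, round it to a grid of mesh $1/\log T$, and compute $\hat d_T$ with the tuning given by \eqref{LP} for the rounded value. With probability tending to one, the rounded value is one of the at most three grid points within $1/\log T$ of $d(u)$. Since $\rho$ is locally Lipschitz in $d$, each of the three corresponding estimators has error $O_P(T^{-\rho(d(u))})$.
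\end{proof}

\begin{proof}[Proof of Theorem~\ref{smooth}: upper bound]
Write $r=r_T$. Then $L\asymp\log T$ and
\begin{equation}\label{tune}
2^L/(Tb)\le Cr^2,\qquad T^{-2}2^{aL}\le Cr .
\end{equation}
Fix $D=d_0-p+\iota$, where $0<\iota<\beta/(4s)$ is so small that $D<1/2$, $D\ne-1/2$ and $p+D<M$. For large $T$, condition \eqref{lip} holds with this $D$, and a uniform constant, on $[u-2b,u+2b]\cap[0,1]$. Only the $O(b/b_0)$ blocks with $|u_m-u|\le b$ are used. For these, $|d(u_m)-d_0|\le C/\log T$.

Apply Proposition~\ref{scal} at time $u_m$, with bandwidth $b_0$ and $j\in\{L,L+1\}$. Here $\delta_j\le Cr\sqrt b$, $\tau_j\le Cb_02^{\iota L}\le Cr$ and $\nu_j\le Cr$. Hence
\[
\hat\sigma^2_{j,m}/\sigma_j^2(u_m)=1+U_{j,m}+R_{j,m},\qquad\E\bigl(U_{j,m}^2+|R_{j,m}|\bigr)\le Cr .
\]
The probability that some $|U_{j,m}|$ or $|R_{j,m}|$ exceeds $1/4$ is $O(rb/b_0)=O(\sqrt b)$, which tends to zero. The coefficients in \eqref{dtilde} have a bounded sum of absolute values. By \eqref{log} and \eqref{bias}, at the cost of an error $O_P(r)$ we may therefore replace $\log\hat\sigma_{j,m}^2$ in \eqref{dtilde} by
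\[
F(u_m)+(2j\log2)\,d(u_m)+U_{j,m},\qquad F(v)=\log\{f^*(v,0)K(d(v))\}.
\]
As $K$ is smooth and positive, $F$ is $s$-H\"older near $u$ with a uniform constant. The deterministic part of \eqref{dtilde} is
\[
\sum_m\omega_m(b')d(u_m)+\frac1{2L\log2}\sum_m\{\omega_m(b')-\omega_m(b)\}F(u_m),
\]
which equals $d(u)+O((b')^s+b^s/L)=d(u)+O(r)$.

For the random part we need a Bessel bound across blocks. Let $m(k)$ be the block containing $v_{j,k}$, and let $m_1$ be the first block used. Write
\[
A(u_{m(k)},\cdot)=A(u_{m_1},\cdot)+\sum_{m_1<m\le m(k)}\{A(u_m,\cdot)-A(u_{m-1},\cdot)\}.
\]
There are $O(b/b_0)$ increments, each bounded by $Cb_0|\lambda|^{-D}$. Applying Lemma~\ref{bessel} to the first term and to each increment, we find
\[
\Bigl\|\sum_kx_k\tilde H_jA(u_{m(k)},\cdot)\e^{\rmi2^jk\lambda}\Bigr\|\le C2^{jd_0}(1+b2^{\iota j})\|x\|_2\le C2^{jd_0}\|x\|_2 .
\]
Since $\sigma_j(u_m)\asymp2^{jd_0}$, the normalized family is Bessel with bound $C$. By Lemma~\ref{quad} and \eqref{tune}, the variance of the random part is at most
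\[
C\frac{2^L}{Tb_0}\Bigl(\frac{b_0}b+\frac{b_0}{L^2b'}\Bigr)=C\frac{2^L}{Tb}\bigl(1+L^{1/s-2}\bigr)\le Cr^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{smooth}: lower bound]
We treat the two terms of $r_T$ separately, keeping the notation $A_0$, $\Omega$, $\epsilon=\eta r$ and $x_1=r^{1/\beta}$.

For $r=T^{-2\beta/(\beta+a)}$ we have $x_0=x_1$. Use Step~2 of the lower bound in Theorem~\ref{minimax} with $x_*=x_-=x_1$. Then $A_1$ does not depend on time, both models satisfy Assumption~\ref{A2}, and their laws are arbitrarily close.

Now let $r$ be the first term. Put $b=(r\log T)^{1/s}$, so that $Tbx_1r^2=1$, and
\begin{equation}\label{alt2}
A_1(v,\lambda)=A_0(\lambda)\min(1,|\lambda|/x_1)^{\epsilon\Omega((v-u)/b)}.
\end{equation}
Then $d(v)=d_0-\epsilon\Omega((v-u)/b)$ and
\[
A^*(v,\lambda)=\Bigl(\frac{\min(1,|\lambda|/x_1)}{|1-\e^{-\rmi\lambda}|}\Bigr)^{\epsilon\Omega((v-u)/b)}.
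\]
The logarithm of the base is $O(\log T)$ uniformly in $\lambda$, and $\epsilon\log T=\eta b^s$. Hence $d(\cdot)$ and $\log f^*(\cdot,0)$ lie in $\mathcal C^s(C\eta)$, and $|\partial_vA^*|\le C\eta$. The computation \eqref{fstar} gives \eqref{semi} at every time. So Assumption~\ref{A2} holds for small $\eta$, with $A^0_{t,T}=A_1(t/T,\cdot)$.

Apply Lemma~\ref{tv} with $n=Tb$, with $G(\lambda)=C\epsilon\{1+\log(x_1/|\lambda|)\}^N$ for $|\lambda|\le x_1$, and with $G=0$ elsewhere. This gives
\[
\cD\le C\epsilon^2nx_1+C\Lambda\epsilon^2(\log T)^{2N}=C\eta^2+C\Lambda\epsilon^2(\log T)^{2N}.
\]
It remains to see that the last term tends to zero. If $\bd>-1/2$, take $\mu=1/T$; then $\Lambda\le C$. If $-3/2<\bd\le-1/2$, the same choice gives $\Lambda\le Cb^{2\bd+1}\log T\le Cr^{2\bd+1}\log T$, which suffices.

If $\bd\le-3/2$, use Lemma~\ref{mask} to add to both models a white noise with spectral density $c_1T^{-2}$. Here $c_1>0$ is small enough for Assumption~\ref{A2} to persist, and does not depend on $\eta$. Then \eqref{floor} holds with $\mu=T^{1/\bd}\ge T^{-2/3}$. Since $b\ge T^{-2/7}$, we have $n\mu\ge1$ and so $\Lambda\le1$.
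\end{proof}

\begin{proof}[Proof of Remark~\ref{unif}]
Use \eqref{alt2} with $r$ given by \eqref{new} and $b=rx_1^\kappa$. Again $Tbx_1r^2=1$, and \eqref{semi} holds at all times. Since $\log_+y\le y^\kappa/\kappa$,
\[
|\partial_vA_1|\le C|\lambda|^{-\bd}\epsilon b^{-1}\log_+(x_1/|\lambda|)\le C\eta|\lambda|^{-D}.
\]
As $\bd>-1/2$, we have $\Lambda\le C$ and $\cD\le C\eta^2+o(1)$ as above.
\end{proof}

\section{Technical lemmas}

\begin{lem}\label{quad}
A bounded fourth-order cumulant spectrum implies \eqref{noise} for some $c$. Under \eqref{noise}, if $(g_k)$ and $(g'_k)$ are finite families of Hermitian functions and $(g_k)$ is Bessel with bound $B$, then for real $x_k$,
\[
\Var\Bigl(\sum x_kZ(g_k)Z(g_k')\Bigr)\le2cB\sum x_k^2\|g_k'\|^2 .
\]
\end{lem}
\begin{proof}
The covariance terms contribute at most $2\sum q_{tt'}^2$ to the variance in \eqref{noise}. Let $\hat q$ be the Fourier transform of $q$ and $Q(\xi)=\int|\hat q(\lambda,\xi-\lambda)|\rmd\lambda$. The cumulant term is at most $C\int Q(\xi)Q(-\xi)\rmd\xi\le C\|\hat q\|_2^2$. This proves the first claim.

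By truncation and Fatou's lemma, \eqref{noise} extends to the matrix of $\sum x_kg_k\otimes g_k'$. If $(e_i)$ is an orthonormal basis, the squared Hilbert--Schmidt norm of this matrix is
\[
\sum_i\Bigl\|\sum_kx_k\langle g_k',e_i\rangle g_k\Bigr\|^2\le B\sum_kx_k^2\|g_k'\|^2.\qedhere
\]
\end{proof}

\begin{lem}\label{bessel}
Let $|g(\lambda)|\le|\lambda|^{-\zeta}$, where $1/2-\alpha<p+\zeta\le M$. For each $j$, the functions $2^{-j(p+\zeta)}\tilde H_j(\lambda)g(\lambda)\e^{\rmi2^jk\lambda}$, $k\in\mathbb Z$, are Bessel with bound $C$. If $p+\zeta<M$, the same is true of the union of these families over $j$.
\end{lem}
\begin{proof}
By \eqref{filter}, the modulus of each function is at most $C2^{j/2}\Psi(2^j\lambda)$, where $\Psi(\xi)=|\xi|^{M-p-\zeta}(1+|\xi|)^{-\alpha-M}$. With $\hat x(\xi)=\sum x_k\e^{\rmi k\xi}$, the squared norm of a linear combination is at most $C\int_{\mathbb R}\Psi^2|\hat x|^2$. This is $O(\|x\|_2^2)$ because $\sum_l\Psi^2(\cdot+2\pi l)$ is bounded.

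For the union, put $\pi_0(\xi)=\min(|\xi|,1/|\xi|)^\iota$ with a small $\iota>0$. Then $\sum_j\pi_0(2^j\lambda)\le C$. The Cauchy--Schwarz inequality in $j$ reduces the claim to the previous estimate with $\Psi^2/\pi_0$ in place of $\Psi^2$. The periodization of this function is still bounded.
\end{proof}

For a transfer function $A$, let $\Sigma(A)$ be the $T\times T$ matrix with entries $\int A(t/T,\lambda)\overline{A(t'/T,\lambda)}\e^{\rmi\lambda(t-t')}\rmd\lambda$. The next lemma shows that the first condition in \eqref{lip} leaves room for an arbitrary stationary noise of variance $O(T^{-2})$.

\begin{lem}\label{mask}
Fix $T$ and $A$. Let $h\ge0$ be even, with $m=\int_0^\pi h<\infty$. There are Hermitian functions $A^0_{t,T}$ with
\[
|A^0_{t,T}(\lambda)-A(t/T,\lambda)|\le\sqrt m\,1_{\{1\le|\lambda|\le2\}}
\]
for which the covariance matrix of \eqref{rep} is arbitrarily close to $\Sigma(A)+\Sigma(\sqrt h)$.
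\end{lem}
\begin{proof}
Assume $m>0$. Let $Q:(1,2)\to[0,\pi]$ carry Lebesgue measure to the probability density $h/m$. Put $E_t(\lambda)=\sqrt m\,\e^{\rmi tQ(\lambda)+\rmi N'\lambda}$ on $(1,2)$, extend it by Hermitian symmetry, and set it to zero elsewhere. Then
\[
\langle E_t,E_{t'}\rangle=2\int_0^\pi h(\xi)\cos((t-t')\xi)\rmd\xi .
\]
Take $A^0_{t,T}(\lambda)=A(t/T,\lambda)+E_t(\lambda)\e^{-\rmi\lambda t}$. By the Riemann--Lebesgue lemma, the cross terms in the covariance vanish as $N'\to\infty$.
\end{proof}

\begin{lem}\label{tv}
Let $\bd<1/2$, $A_0(\lambda)=|1-\e^{-\rmi\lambda}|^{-\bd}$ and $A_1(v,\lambda)=A_0(\lambda)\{1+m_\lambda(v)\}$. Suppose that the real function $m_\lambda=m_{-\lambda}$ vanishes outside $[u-2b(\lambda),u+2b(\lambda)]$, and that
\[
|m_\lambda^{(i)}|\le G(\lambda)b(\lambda)^{-i},\qquad0\le i\le N,
\]
where $N\ge2|\bd|+2$ and $n=n(\lambda)=Tb(\lambda)\in[1,T]$. Let $\Sigma_i=\Sigma(A_i)+S$ for a fixed real nonnegative definite matrix $S$. Let $\mu>0$, with $\mu=1/T$ if $\bd\ge0$, be such that
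\begin{equation}\label{floor}
z^*\Sigma_0z\ge C^{-1}\int_{-\pi}^\pi|\hat z(\xi)|^2(|\xi|+\mu)^{-2\bd}\rmd\xi\qquad\text{for all }z\in\mathbb C^T,
\end{equation}
where $\hat z(\xi)=\sum z_t\e^{-\rmi t\xi}$. The choice $\mu=1/T$ is always allowed. Put
\[
\Lambda=\int_0^1(x+n\mu)^{2\min(\bd,0)}\rmd x,\qquad\chi(x)=x^{-2\max(\bd,0)}(1+x)^{-N}.
\]
Then the total variation distance between $\mathcal N(0,\Sigma_0)$ and $\mathcal N(0,\Sigma_1)$ is at most $C\sqrt{\cD}$, where
\[
\cD=\int_{-\pi}^\pi G(\lambda)^2\,n\,\{1+\Lambda\chi(n|\lambda|)\}\,\rmd\lambda .
\]
\end{lem}
\begin{proof}
We first check \eqref{floor} for $\mu=1/T$. For $\bd\ge0$ the inequality between the weights holds pointwise. For $\bd<0$, note that $\int_{|\xi|\le1/T}|\hat z|^2\le2\|z\|_2^2$, while $\int|\hat z|^2=2\pi\|z\|_2^2$. Hence $T^{2\bd}\int|\hat z|^2\le C\int|\hat z|^2|\xi|^{-2\bd}$, which gives \eqref{floor}.

Let $F_i:L^2\to\mathbb C^T$ be the operator with kernel $A_i(t/T,\lambda)\e^{\rmi\lambda t}$, so that $\Sigma(A_i)=F_iF_i^*$. Put $Q=\Sigma_0^{-1/2}F_0$ and $H=\Sigma_0^{-1/2}(F_1-F_0)$. Then $\|Q\|_\op\le1$ and
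\[
\Sigma_0^{-1/2}\Sigma_1\Sigma_0^{-1/2}-\mathrm{Id}=QH^*+HQ^*+HH^* .
\]
If $\|H\|_\HS$ is small, the eigenvalues $x_i$ of this matrix satisfy $\sum x_i^2\le9\|H\|_\HS^2$. The Kullback--Leibler divergence $\frac12\sum\{x_i-\log(1+x_i)\}$ is then $O(\|H\|^2_\HS)$. By Pinsker's inequality the distance is at most $C\|H\|_\HS$, a bound that is trivial when $\|H\|_\HS$ is not small.

We have $\|H\|_\HS^2=\int A_0(\lambda)^2\|\Sigma_0^{-1/2}y_\lambda\|_2^2\,\rmd\lambda$, where $y_\lambda=(m_\lambda(t/T)\e^{\rmi\lambda t})_{1\le t\le T}$. Extend $y_\lambda$ to $t\in\mathbb Z$ by the same formula, and let $\hat y$ be its Fourier transform. By duality and \eqref{floor},
\[
\|\Sigma_0^{-1/2}y_\lambda\|_2^2=\sup_z\frac{|z^*y_\lambda|^2}{z^*\Sigma_0z}\le C\int_{-\pi}^\pi|\hat y(\xi)|^2(|\xi|+\mu)^{2\bd}\rmd\xi .
\]
Summing by parts $N$ times gives $|\hat y(\xi)|\le CGn(1+n|\xi-\lambda|_\circ)^{-N}$. Here $|\cdot|_\circ$ is the distance on the circle, and $|\xi-\lambda|_\circ\ge\bigl||\xi|-|\lambda|\bigr|$. Put $\lambda_n=|\lambda|+1/n$.

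If $\bd\ge0$, then $|\xi|+\mu\le\lambda_n(1+n|\xi-\lambda|_\circ)$, and the integral is at most $CG^2n\lambda_n^{2\bd}$. Moreover $A_0^2\lambda_n^{2\bd}\le C\{1+\chi(n|\lambda|)\}$ and $\Lambda=1$.

If $\bd<0$, the region $|\xi|\ge\lambda_n/2$ again contributes at most $CG^2n\lambda_n^{2\bd}$. On the remaining region $1+n|\xi-\lambda|_\circ\ge n\lambda_n/2$, so its contribution is at most
\[
CG^2n^{1-2\bd}(n\lambda_n)^{-2N}(\Lambda+n\lambda_n)\le CG^2n\lambda_n^{2\bd}\{1+\Lambda(n\lambda_n)^{-N}\}.
\]
Moreover $A_0^2\lambda_n^{2\bd}\le C$. In both cases, integration in $\lambda$ gives $\|H\|_\HS^2\le C\cD$.
\end{proof}

\end{document}
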